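\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\area}{\mathrm{area}}
\title{\bf Cycle Packing and Multipartite Ranking: Approximation Schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The feedback arc set problem on tournaments has been known since 2007 to admit a polynomial-time approximation
scheme (PTAS). For its two closest relatives, only constant ratios have been available. One is its dual, the problem
of packing arc-disjoint cycles in tournaments. The other is the feedback arc set problem on bipartite tournaments.
In this paper we give a randomized PTAS for the former and a deterministic PTAS for the latter, which works on all
multipartite tournaments. The packing algorithm rests on an approximate min-max relation: every tournament can be cut
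into dense blocks so that, up to a small error, the arcs returning across the cuts lie in arc-disjoint triangles that
use no arc inside a block.
\end{abstract}

\section{Introduction}

Suppose some players have been compared in pairs, and we wish to rank them so that as few comparisons as possible are
won by the lower ranked player. In a round robin every two players meet. Often, however, the players come in groups,
and only members of different groups meet; in an examination, for instance, students are compared with questions.
This paper concerns the approximability of this ranking problem and of its dual.

Let $G=(V,A)$ be a digraph with $n$ vertices. A {\em feedback arc set} (FAS) of $G$ is a set of arcs meeting all
directed cycles, and a {\em cycle packing} is a family of arc-disjoint directed cycles. Write $\tau(G)$ for the
minimum size of an FAS and $\nu(G)$ for the maximum size of a cycle packing. The linear programming relaxations of
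the two problems are dual to each other, and
\begin{equation}\label{eq:weak}
\nu(G)\le \tau(G).
\end{equation}
On general digraphs, $\tau$ can be approximated within $O(\log n\log\log n)$, by Seymour \cite{Sey} and Even et al.\
\cite{ENSS}, and $\nu$ within $O(\sqrt n)$, by Krivelevich et al.\ \cite{KNSVY}.

A {\em multipartite tournament} is an orientation of a complete multipartite graph. It is a {\em bipartite tournament}
if there are two classes, and a {\em tournament} if all classes are singletons. Alon \cite{Alon} and Charbit,
Thomass\'e, and Yeo \cite{CTY} showed that computing $\tau$ is $NP$-hard on tournaments. Its approximability on
this class is settled by the following result.

\begin{theorem}\label{thm:MS} {\rm (Mathieu and Schudy \cite{KS})}
The FAS problem on tournaments admits a PTAS.
\end{theorem}

It is natural to ask if the same holds for the dual problem, and if it holds for bipartite tournaments. To our
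knowledge both questions have remained open. Bessy et al.\ \cite{Bessy} proved that computing $\nu$ is $NP$-hard on
tournaments, and a constant ratio follows from their work (see also \cite{KSSZ}). Nutov and Yuster \cite{NY}
approximated $\nu$ with additive error $o(n^2)$, which yields a scheme only when $\nu=\Omega(n^2)$. On bipartite
tournaments, the FAS problem was shown to be $NP$-hard by Guo, H\"uffner, and Moser \cite{GHM}, and the best ratio
we know of is $4$, due to van Zuylen \cite{vZ}.

Recently Song, Yang, and Zang \cite{SYZ} solved both problems exactly, by combinatorial algorithms, on the tournaments
for which (\ref{eq:weak}) is tight under all arc weights; these were characterized by Chen et al.\ \cite{CDZZ}. They cut
the tournament along a left-to-right structure and pay for the arcs that return across the cuts. They then use the
min-max relation as an optimality criterion. It tells them which arcs a maximum packing must saturate, so that one
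segment of each cycle can be chosen first and the cycle closed afterwards. We show that this method can be carried out
approximately on {\em every} tournament: the min-max relation fails, but essentially only inside dense blocks, where an
additive approximation suffices. With a second decomposition for multipartite tournaments, we answer both questions
in the affirmative.

\begin{theorem}\label{thm:main}
For every fixed $\varepsilon>0$, the following statements hold:
\begin{itemize}
\item[(i)] An FAS of size at most $(1+\varepsilon)\tau(T)$ in a multipartite tournament $T$, with any number of
classes, can be found in deterministic polynomial time.
\item[(ii)] A cycle packing of size at least $(1-\varepsilon)\nu(T)$ in a tournament $T$ can be found, with
probability at least $1/2$, in randomized polynomial time.
\end{itemize}
\end{theorem}

Both problems are $NP$-hard and have integral optima bounded by $n^2$, so no fully polynomial scheme is to be expected.
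Our running times depend very badly on $\varepsilon$, and we do not know if (ii) extends to multipartite tournaments.

Several other ideas are borrowed. Single vertex moves, random cutting into dense blocks, and the comparison of a
ranking with an optimal one by means of crossings all appear in the proof of Theorem \ref{thm:MS}. Exhaustive sampling
is due to Arora, Karger, and Karpinski \cite{AKK}, its use in phases to Goldreich, Goldwasser, and Ron \cite{GGR},
and shifting to Hochbaum and Maass \cite{HM}. Lemma \ref{lem:total} extends an inequality of Diaconis and Graham
\cite{DG}. The new difficulty in (i) is that a vertex passes its own class free of charge. The dense parts may therefore be
arbitrarily unbalanced and need not be intervals of the ranking.

Section 2 collects the known results that we need. In Section 3, we show how to improve any ranking of a multipartite
tournament that is far from optimal. In Section 4, we prove the approximate min-max relation for tournaments. In
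Section 5, we assemble the two schemes.

\section{Preliminaries}

Cycles and triangles are always directed, logarithms are to base $2$, and $[n]=\{1,\ldots,n\}$. The notations
$O(\cdot)$ and $\Omega(\cdot)$ hide only absolute constants from now on. The classes of a multipartite tournament are called
{\em colors}, so two vertices are adjacent if and only if their colors differ.

A {\em ranking} of $T=(V,A)$ is a bijection $\sigma:V\to[n]$. An arc $uv$ is {\em backward} if $\sigma(u)>\sigma(v)$ and
{\em forward} otherwise. The {\em cost} $c(\sigma)$ is the number of backward arcs. These arcs form an FAS, and $\tau(T)$
is the minimum cost of a ranking. We call $\sigma$ {\em locally optimal} if its cost cannot be reduced by moving a single vertex
to another place.

\begin{lemma}\label{lem:six} {\rm (Krithika et al.\ \cite{KSSZ}; see also \cite{Bessy})}
A tournament $T$ without $k$ arc-disjoint triangles has an FAS of size at most $6(k-1)$. In particular,
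$\tau(T)\le 6\nu(T)$.
\end{lemma}

\begin{theorem}\label{thm:NY} {\rm (Nutov and Yuster \cite{NY})}
For every fixed $\zeta>0$, there is a randomized polynomial-time algorithm that, given a simple digraph $G$ with $n$ vertices,
finds a cycle packing whose size is at least $\nu(G)-\zeta n^2$ with probability at least $1/2$.
\end{theorem}

The error is stated as $o(n^2)$ in \cite{NY}. To get the above form, solve digraphs of bounded order by exhaustive search.

\begin{lemma}\label{lem:sample}
Let $J$ be a finite interval of integers and let $N$ be a nonempty finite set. For each $z\in N$, let
$\theta_z:J\to\{0,1\}$ be nondecreasing or nonincreasing. If $z_1,\ldots,z_m$ are drawn independently and uniformly from $N$, then
\[
\mathbb E\,\max_{p\in J}\Big|\frac{|N|}{m}\sum_{i=1}^m\theta_{z_i}(p)-\sum_{z\in N}\theta_z(p)\Big|=O(|N|/\sqrt m).
\]
\end{lemma}

{\bf Proof.} We may treat the two kinds of functions separately, replacing those of the other kind by zero. If all
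$\theta_z$ are nondecreasing, then $\theta_z(p)=1$ if and only if $p\ge x_z$, for some integer $x_z$. So we are comparing a
distribution function with its empirical version. By the inequality of Dvoretzky, Kiefer, and Wolfowitz \cite{DKW}, their maximum
difference exceeds $t$ with probability $O(e^{-2mt^2})$. Integrating over $t$ gives the bound. The other case is symmetric. \qed

\begin{lemma}\label{lem:cut}
Let $V_1,\ldots,V_r$ be a partition of $V$, and let $B$ be the set of arcs from $V_j$ to $V_i$ over all $i<j$. Then
$\nu(T)\le |B|+\sum_i\nu(T[V_i])$.
\end{lemma}

{\bf Proof.} Every cycle either lies in some $T[V_i]$ or contains an arc of $B$. \qed

\section{Feedback Arc Sets}

This section provides the improvement step of a local search algorithm.

\begin{theorem}\label{thm:improve}
Let $0<\varepsilon\le1$ be fixed. Given a multipartite tournament $T=(V,A)$ and a ranking $\sigma$ with
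$c(\sigma)>(1+\varepsilon)\tau(T)$, a ranking of smaller cost can be found in deterministic polynomial time.
\end{theorem}

Set $c:=c(\sigma)$, and let $b(v)$ be the number of backward arcs of $\sigma$ incident with $v$. We use three constants
$\xi$, $M$ and $m$, chosen in this order and depending only on $\varepsilon$. Here $\xi$ is small and $1/\xi$ is a power of two.

We first describe the algorithm. A {\em placement} is a map $f:V\to[2n]$. It induces a ranking, with ties broken by $\sigma$, whose
cost we denote by $c(f)$. The placement $p_0(v):=2\sigma(v)-1$ induces $\sigma$. Set $\varphi(u,p;v,q):=1$ if $u$ and $v$ are
adjacent and the arc between them is backward when $u$ is placed at $p$ and $v$ at $q$. Set $\varphi(u,p;v,q):=0$ otherwise.
Observe that $\varphi$ is monotone in $p$.

A set of vertices is {\em basic} if it is a color class or has the form $\{v: i\le\sigma(v)\le j\}$ or $\{v: i\le b(v)\le j\}$.
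A {\em step} is a quadruple $(U,J,a,Z)$, where $U$ is a Boolean combination of at most $m$ basic sets, $J$ is an interval of $[2n]$,
$a\in\{0,1,\ldots,n\}$, and $Z$ is a list of $m$ pairs from $V\times[2n]$. Applied to a placement $f$, the step simultaneously moves
each $u\in U$ to the least $p\in J$ that minimizes
\begin{equation}\label{eq:est}
\sum_{v\in V}\varphi(u,p;v,f(v))+\frac am\sum_{(z,q)\in Z}\big[\varphi(u,p;z,q)-\varphi(u,p;z,p_0(z))\big].
\end{equation}
The second sum is meant to estimate the effect of moves that have not yet been made. A {\em plan} is a sequence of at most $m$ steps,
applied in turn starting from $p_0$. If it ends with $f$, its {\em gain} is $c-c(f)$. For fixed $m$ there are polynomially many
plans, and the algorithm tries them all. We have to prove that some plan has positive gain.

Fix an optimal ranking $\pi$, to be used only in the analysis, and set $p_1(v):=2\pi(v)$. We call $p_0(v)$ and $p_1(v)$ the {\em old}
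and {\em new points} of $v$. Each element of $[2n]$ is a point of exactly one vertex, and inherits its color. The {\em chord} $I_v$
is the interval with ends $p_0(v)$ and $p_1(v)$. Let $\ell(v)$ be the number of points in $I_v$ whose color differs from that of $v$.
The {\em scale} $y(v)$ is $0$ if $\ell(v)+b(v)=0$, and otherwise the least power of two that is at least $\ell(v)+b(v)$.
Write $y(S):=\sum_{v\in S}y(v)$.

\begin{lemma}\label{lem:total}
$y(V)\le 36c$.
\end{lemma}

{\bf Proof.} Let $d$ be the number of adjacent pairs ordered differently by $\sigma$ and $\pi$. The arc of such a pair is backward in
one of the two rankings, so $d\le 2c$. Let $d_v$ count those pairs that contain the vertex $v$, and let $d_C$ count those that meet
the color class $C$. Then $\sum_v d_v=\sum_C d_C=2d$.

Fix $C$, and let $\alpha(i)$ (resp.\ $\beta(i)$) be the number of vertices outside $C$ among the first $i$ vertices of $\sigma$
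(resp.\ $\pi$). Transform $\sigma$ into $\pi$ by swaps of consecutive vertices, swapping each pair at most once. A swap affects $\alpha$ only if
exactly one of its two vertices is in $C$, and then it changes one value by $1$. Hence $\sum_i|\alpha(i)-\beta(i)|\le d_C$.

Let $v\in C$, $i=\sigma(v)$ and $j=\pi(v)$. Then $\alpha(i-1)=\alpha(i)$ and $|\alpha(i)-\beta(j)|\le d_v$. Counting old and
new points separately, we get
\[
\ell(v)=|\alpha(i)-\alpha(j)|+|\beta(i-1)-\beta(j)|\le 2d_v+|\alpha(j)-\beta(j)|+|\alpha(i-1)-\beta(i-1)|.
\]
Thus $\sum_v\ell(v)\le 2\sum_v d_v+2\sum_C d_C=8d\le16c$. As $\sum_v b(v)=2c$, the lemma follows. \qed\\

For $S\subseteq V$, let $f_S$ place the vertices of $S$ at their new points and all others at their old points, and set
$g(S):=c-c(f_S)$. Two adjacent vertices form a {\em crossing pair} if the chord of each contains exactly one point of the other.
Note that $v$ is in at most $y(v)$ crossing pairs.

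\begin{lemma}\label{lem:add}
Let $S_1,\ldots,S_r$ partition the vertices of positive scale, and let $x$ be the number of crossing pairs not contained in any
$S_i$. Then $\sum_{i=1}^r g(S_i)\ge c-\tau(T)-2x$.
\end{lemma}

{\bf Proof.} Let $S_0$ be the set of vertices of scale $0$. They are in no crossing pair and on no backward arc of $\sigma$, so
$g(S_0)\le0$. We compare the contributions of an arc $uv$ to $g(V)=c-\tau(T)$ and to $\sum_{i=0}^r g(S_i)$. They are equal if $u$ and $v$ lie in
the same $S_i$. If $u$ and $v$ do not cross, then their chords are disjoint or nested. So there is one of them whose move has no effect on
their relative order, and again the contributions are equal. In the remaining case they differ by at most $2$. \qed\\

We now partition the vertices of each scale $y>0$ into {\em cells}. Call such a vertex $v$ {\em short} if $|I_v|\le13y$ and {\em long}
otherwise. For a color $C$, let $\gamma_C(p)$ be the number of points in $[p]$ not of color $C$.

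\vskip 1mm
$\bullet$ A {\em short cell} consists of the short vertices of scale $y$ with a given value of $\lfloor p_0(v)/y\rfloor$.

\vskip 1mm
$\bullet$ A {\em long cell} consists of the long vertices of scale $y$ and color $C$ with a given value of $\lfloor\gamma_C(p_0(v))/y\rfloor$.

\vskip 1mm
\noindent Cells are nonempty. For a cell $P$, let $y_P$ be its scale, and let its {\em span} $J_P$ be the smallest interval containing the
chords of its vertices. A point is {\em foreign} to $P$ if it lies in $J_P$ and, in case $P$ is long, does not have the color of $P$. Set
\[
E_P:=\{v\in V:\ p_0(v)\in J_P,\ \xi y_P\le b(v)\le y_P\}.
\]
The {\em height} $h_P$ is the least power of two that is at least $|P|+|E_P|$, and $\area(P):=y_Ph_P$. The area of a family of cells is the
sum of their areas.

\begin{lemma}\label{lem:cells}
The following statements hold:
\begin{itemize}
\item[(i)] At most $27y_P$ points are foreign to a cell $P$.
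\item[(ii)] Each point lies in the spans of $O(1)$ cells of each scale.
\item[(iii)] The total area of all cells is $O(c/\xi)$.
\end{itemize}
\end{lemma}

{\bf Proof.} Let $P$ have scale $y$, and let $k$ be the value that defines it. If $P$ is short, then $J_P$ lies strictly between $(k-13)y$ and
$(k+14)y$. If $P$ is long with color $C$, then $(k-1)y\le\gamma_C(p)<(k+2)y$ for all $p\in J_P$. As the ends of $J_P$ have color $C$,
fewer than $3y$ points are foreign to $P$ in this case. This proves (i).

The same bounds show that, at scale $y$, a point $p$ lies in the spans of at most $27$ short cells and at most three long cells of each color.
The span of such a long cell has more than $13y$ points, so it contains the $6y$ points just before $p$ or the $6y$ points just after $p$.
Two long cells of different colors cannot both use the same side, because each of these $6y$ points would be foreign to one of them.
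So at most two colors occur, and (ii) follows.

Finally, $\area(P)\le 2y_P|P|+2y_P|E_P|$. The first terms add up to $2y(V)=O(c)$. If $v\in E_P$, then $y_P\le b(v)/\xi$. By (ii) and a
geometric sum, $v$ contributes $O(b(v)/\xi)$ to the second terms. This yields (iii). \qed\\

The next lemma is the heart of this section. For nearly all crossing pairs, the scale of each of the two cells is close to the height
of the other, and this allows us to separate the cells into groups of bounded size.

\begin{lemma}\label{lem:clusters}
There is a constant $M$, depending only on $\xi$, with the following property. The cells can be partitioned into {\em clusters} of at most $M$
cells each, so that only $O(\xi c)$ crossing pairs have their vertices in different clusters.
\end{lemma}

{\bf Proof.} Set $\eta:=\xi^2$, and write $h(u)$ for the height of the cell containing $u$. The {\em ratios} of a crossing pair $\{u,v\}$ are
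$y(v)/h(u)$ and $y(u)/h(v)$. Both are integral powers of two.

\vskip 1mm
(1) Only $O(\xi c)$ crossing pairs have a ratio that is at most $\eta$.
\vskip 1mm

Fix a cell $P$, and consider the pairs with $u\in P$ and $y(v)\le\eta h_P$. Since $v$ has a point foreign to $P$, there are at most $27y_P$
choices for $v$. Each is in at most $\eta h_P$ crossing pairs. This gives at most $27\eta\,\area(P)$ pairs, and (1) follows from Lemma \ref{lem:cells}(iii).

\vskip 1mm
(2) Only $O(\eta c)$ of the other crossing pairs have a ratio that is at least $\eta^{-2}$.
\vskip 1mm

Name the vertices so that $r:=y(v)/h(u)\ge r':=y(u)/h(v)$. Fix $v$, $r$ and $r'$. Then $y(u)$ and $h(u)$ are determined. The span of the
cell of $u$ contains a point of $v$, so by Lemma \ref{lem:cells}(ii) there are $O(1)$ choices for this cell. Each has at most $h(u)=y(v)/r$
vertices. Since $\eta<r'\le r$, there are $\log(r/\eta)\le2\log r$ choices for $r'$. Hence $v$ accounts for
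\[
\sum_{r\ge\eta^{-2}}O\Big(\frac{y(v)\log r}{r}\Big)=O(\eta\, y(v))
\]
pairs, where $r$ runs over powers of two. Now (2) follows from Lemma \ref{lem:total}.

\vskip 1mm
Set $L:=2\log(1/\eta)$. For each remaining pair, $|\log y(v)-\log h(u)|\le L$ and $|\log y(u)-\log h(v)|\le L$. Cut the integers into
{\em bands} of $K:=L/\eta$ consecutive numbers, with a uniformly random shift. The {\em type} of a cell $P$ is the unordered pair of bands
containing $\log y_P$ and $\log h_P$. A remaining pair joins cells of different types with probability at most $2\eta$. As there are $O(c)$
crossing pairs in all, we can fix the shift so that

\vskip 1mm
(3) only $O(\eta c)$ of the remaining pairs join cells of different types.
\vskip 1mm

Consider the cells of one type. Their areas agree within a factor of $4^K$. They have at most $2K$ different scales, so each point lies in $O(K)$
of their spans. Sort them by the left ends of their spans, and cut the list into consecutive clusters of $M:=4^KK/\eta$ cells, the last possibly
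smaller.

Suppose a crossing pair joins a cell $P$ of a cluster $\cal S$ to a cell of a later cluster of this type. The two spans intersect, so $J_P$ contains the
left end of the first span after $\cal S$. Hence there are $O(K)$ such cells $P$ in $\cal S$. Each of them meets at most
$|P|y_P\le\area(P)\le4^K\area({\cal S})/M$ crossing pairs. So $\cal S$ accounts for $O(\eta\,\area({\cal S}))$ pairs, and all clusters together
account for $O(\xi c)$ pairs. Combining this with (1)--(3) completes the proof. \qed\\

It remains to show that a plan can imitate the move of one cluster, although the cluster is unknown to the algorithm.

\begin{lemma}\label{lem:plan}
If $m$ is large enough in terms of $\xi$ and $M$, then for every cluster $\cal S$, with vertex set $S$, there is a plan with gain at least
$g(S)-2\xi y(S)-\xi^2\area({\cal S})$.
\end{lemma}

{\bf Proof.} For $P\in\cal S$, let $Y_P$ be the set of vertices whose old point is foreign to $P$. Let $H_P$ be the set of vertices that have
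their old point in $J_P$ and, in case $P$ is long, have the color of $P$. Then $P\subseteq H_P$. Define
\[
U_P:=H_P\cap\Big(E_P\cup\bigcup\{Y_Q:\ Q\in{\cal S},\ |Q|\ge\xi y_P/M\}\Big).
\]
All these sets are Boolean combinations of one collection of at most $3M$ basic sets. We have $y_P|E_P|\le\area(P)$, and each $Q$ in the union satisfies
$y_P|Y_Q|\le27y_Py_Q\le27M\area(Q)/\xi$. Therefore

\vskip 1mm
(1) $y_P|U_P|=O(M\area({\cal S})/\xi)$ for each $P\in\cal S$.
\vskip 1mm

Let $S':=\bigcup_{P\in\cal S}(P\cap U_P)$. We claim that

\vskip 1mm
(2) $g(S')\ge g(S)-2\xi y(S)$.
\vskip 1mm

Indeed, let $v\in P\setminus U_P$. Since $v\notin E_P$ and $b(v)\le y_P$, we have $b(v)<\xi y_P$. Suppose a neighbor $z$ of $v$ lies in a cell
$Q\in\cal S$ and $p_0(v)\in I_z$. Then $v\in Y_Q$, so $|Q|<\xi y_P/M$. Hence there are at most $\xi y_P$ such vertices $z$. An arc at $v$ that is backward
in $f_{S'}$ either is backward in $\sigma$ or joins $v$ to such a $z$. So there are at most $2\xi y(v)$ of them. Arcs with no end in $S\setminus S'$ behave
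alike in $f_S$ and $f_{S'}$, and (2) follows.

\vskip 1mm
For each nonempty ${\cal I}\subseteq\cal S$, let $U_{\cal I}$ consist of the vertices that belong to $U_P$ precisely for $P\in\cal I$. If
$U_{\cal I}\ne\emptyset$, then the spans $J_P$ with $P\in\cal I$ have a common point, so their union $J_{\cal I}$ is an interval. Set
$s:=\lfloor\sqrt m\rfloor$, and split each $U_{\cal I}$ along $\sigma$ into $s$ consecutive parts whose sizes differ by at most one. Our plan has one step for
each nonempty part $U$, with $J:=J_{\cal I}$, in any order. There are at most $2^Ms$ steps, and each $U$ is a Boolean combination of at most $3M+1$
basic sets. So the plan is legitimate for large $m$. The parts are disjoint and cover $S'$.

We choose $a$ and $Z$ step by step. Let $f$ be the current placement, and let $R$ be the set of vertices of $S'$ whose step has not yet been
applied. Let $f^*$ arise from $f$ by moving the vertices of $R$ from their old points to their new points. At the beginning $f^*=f_{S'}$, and at the
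end $f^*=f$. Consider the step for $U\subseteq U_{\cal I}$. Let $P$ be a cell of largest scale in $\cal I$, and let $e(U)$ be the number of arcs inside $U$.

\vskip 1mm
(3) We can choose $a$ and $Z$ so that this step increases $c(f^*)$ by at most $O(My_P|U|/\sqrt m)+2e(U)$.
\vskip 1mm

To see this, let $N$ be the set of vertices in $R$ that have a point foreign to some cell in $\cal I$. Then $|N|\le27My_P$. For $u\in U$ and $p\in J$, set
\[
\Phi_u(p):=\sum_{v\in V}\varphi(u,p;v,f^*(v))
=\sum_{v\in V}\varphi(u,p;v,f(v))+\sum_{z\in R}\big[\varphi(u,p;z,p_1(z))-\varphi(u,p;z,p_0(z))\big].
\]
Let $z\in R\setminus N$. If $z$ has a point in $J$, then this point lies in the span of a long cell $Q\in\cal I$ and has the color of $Q$. As $u\in H_Q$,
the vertices $u$ and $z$ are not adjacent. So, whether or not $z$ has a point in $J$, its term is constant on $J$.

Take $a:=|N|$, and let $Z$ consist of the pairs $(z,p_1(z))$ for $m$ independent uniform samples $z\in N$. (If $N=\emptyset$, then $Z$ is arbitrary.)
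Let $\delta_u$ be the maximum, over $p\in J$, of the error with which the second term of (\ref{eq:est}) estimates the sum of the above terms for $z\in N$.
By Lemma \ref{lem:sample}, applied twice, $\mathbb E\,\delta_u=O(|N|/\sqrt m)$. So we can fix $Z$ with $\sum_{u\in U}\delta_u=O(My_P|U|/\sqrt m)$.

Next, $f^*(u)\in J$ for each $u\in U$. This is clear if $u\notin S'$, since then $f^*(u)=p_0(u)$. If $u\in S'$, then its own cell belongs to $\cal I$, so $p_1(u)\in J$.
Hence the position $p_u$ selected by the step satisfies $\Phi_u(p_u)\le\Phi_u(f^*(u))+2\delta_u$. The sum
$\sum_{u\in U}[\Phi_u(p_u)-\Phi_u(f^*(u))]$ records the change of $c(f^*)$ exactly on the arcs with one end in $U$, and with error at most $2$ on each arc
inside $U$. This proves (3).

\vskip 1mm
If $P$ is long, then $U_{\cal I}\subseteq H_P$ spans no arcs. If $P$ is short, then $|U_{\cal I}|\le27y_P$, so the parts of $U_{\cal I}$ span at most
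$|U_{\cal I}|^2/s\le27y_P|U_{\cal I}|/s$ arcs in total. As $U_{\cal I}\subseteq U_P$, it follows from (1) and (3) that the whole plan increases $c(f^*)$ by at most
\[
O\Big(\frac{2^MM^2\area({\cal S})}{\xi\sqrt m}\Big).
\]
This is at most $\xi^2\area({\cal S})$ for large $m$, and the lemma follows from (2). \qed\\

{\bf Proof of Theorem \ref{thm:improve}.} Take one plan for each cluster, as in Lemma \ref{lem:plan}. By Lemmas \ref{lem:add} and \ref{lem:clusters},
the values $g(S)$ add up to at least $c-\tau(T)-O(\xi c)$. By Lemmas \ref{lem:total} and \ref{lem:cells}(iii), the terms $2\xi y(S)+\xi^2\area({\cal S})$ add up
to $O(\xi c)$. Moreover, $c-\tau(T)>\varepsilon c/2$ by hypothesis. So the gains of these plans have a positive sum, provided $\xi/\varepsilon$ is below a
suitable absolute constant. Hence one of them has positive gain, and the algorithm finds such a plan. \qed

\section{Cycle Packings}

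We turn to the approximate min-max relation. It says that the upper bound of Lemma \ref{lem:cut} is nearly attained for a suitable partition into dense blocks.

\begin{theorem}\label{thm:minmax}
Let $k\ge10$ be a fixed integer, let $T=(V,A)$ be a tournament, and let $F$ be the set of backward arcs of a locally optimal ranking. In randomized
polynomial time we can find a partition of the ranking into intervals $V_1,\ldots,V_r$ and a family $\cal Q$ of arc-disjoint triangles with the following
properties, where $B$ is the set of arcs of $F$ not contained in any $V_i$:
\begin{itemize}
\item[(i)] $\sum_{i:\,|V_i|\ge2}|V_i|^2\le k^{14k}|F|$;
\item[(ii)] no triangle in $\cal Q$ has two vertices in the same $V_i$; and
\item[(iii)] $|{\cal Q}|\le|B|$, and the expectation of $|B|-|{\cal Q}|$ is $O(|F|/k)$.
\end{itemize}
\end{theorem}

Identify $V$ with $[n]$ by means of the ranking. The {\em length} of a pair of vertices, or of the arc between them, is their difference. In this section
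$\ell(e)$ denotes the length of an arc $e$. The {\em zone} of $e\in F$, with ends $u<v$, is the interval $[u-16k\ell(e),\,v+16k\ell(e)]$.

Let $N$ be the least power of two that is at least $33k^2n$, and choose $s$ uniformly from $\{0,1,\ldots,N-1\}$. The {\em dyadic intervals} are the sets
$\{s+ja,\ldots,s+(j+1)a-1\}$, where $j\in\mathbb Z$ and $a\le N$ is a power of two. Any two of them are disjoint or nested. The {\em density} of a
dyadic interval $D$ is the number of arcs of $F$ inside $D$ divided by $|D|^2$.

For $e\in F$, let $a(e)$ be the least power of two that is at least $33k^2\ell(e)$. If the zone of $e$ lies in a dyadic interval of size $a(e)$, call this interval
$D(e)$, and let $\rho(e)$ be the largest density of a dyadic interval containing $D(e)$. Otherwise $D(e)$ is undefined.

Set $\gamma:=k^{-14}$. The $k$ ranges $[\gamma\delta,\delta)$, with $\delta\in\{1,\gamma,\ldots,\gamma^{k-1}\}$, are disjoint. So we can choose one such $\delta$ for which
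at most $|F|/k$ arcs have $\gamma\delta\le\rho(e)<\delta$. Take the maximal dyadic intervals of density at least $\delta$, intersect them with $V$, and add each
uncovered vertex as a singleton. The resulting sets are the {\em blocks} $V_1,\ldots,V_r$. As these dyadic intervals are disjoint and $\delta\ge k^{-14k}$,
property (i) holds.

Call $e\in F$ {\em sparse} if $D(e)$ is defined and $\rho(e)<\gamma\delta$. Call a vertex {\em $\ell$-rich} if it is incident with at least $\ell/k^4$ arcs of $F$
of length at most $16k\ell$. A sparse arc $e$ is {\em active} if at least one of its ends is not $\ell(e)$-rich.

\begin{lemma}\label{lem:sparse}
Let $e$ be a sparse arc of length $\ell$. Then the following statements hold:
\begin{itemize}
\item[(i)] $\ell>k^5/66\ge16k$.
\item[(ii)] Each block meeting $D(e)$ has at most $66\ell/k^5$ vertices. In particular, $e\in B$.
\item[(iii)] Only $O(\ell/k^6)$ vertices between the ends of $e$ are $\ell$-rich.
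\end{itemize}
\end{lemma}

{\bf Proof.} We have $|D(e)|<66k^2\ell$, so $D(e)$ contains fewer than $\gamma\delta|D(e)|^2\le\delta(66\ell/k^5)^2$ arcs of $F$. One of them is $e$, which gives (i).
A dyadic interval $D$ of density at least $\delta$ that meets $D(e)$ cannot contain $D(e)$. So it lies inside $D(e)$, and $\delta|D|^2\le\delta(66\ell/k^5)^2$.
Singleton blocks are covered by (i), and (ii) follows. Finally, the arcs that make a vertex between the ends of $e$ rich lie in the zone of $e$. So there are at most
$2(66\ell/k^5)^2/(\ell/k^4)$ such vertices. \qed

\begin{lemma}\label{lem:active}
The expected number of arcs in $B$ that are not active is $O(|F|/k)$.
\end{lemma}

{\bf Proof.} The ends of the zone of $e$ differ by at most $33k\ell(e)$, so $D(e)$ is undefined with probability at most $1/k$. If $\rho(e)\ge\delta$, then $e$ lies in a block.
At most $|F|/k$ arcs have $\gamma\delta\le\rho(e)<\delta$. It remains to count the sparse arcs that are not active.

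Fix a dyadic interval $D$ of density less than $\gamma$, and set $a:=|D|$. Let $x_D$ be the number of arcs of $F$ in $D$ of length at least $a/(264k^6)$. Consider a sparse arc $e$
with $D(e)=D$ that is not active. Its length $\ell$ exceeds $a/(66k^2)$, and each of its ends is incident with at least $\ell/k^4$ arcs of $F$ in $D$. At most $\ell/(2k^4)$ of these
have length at most $\ell/(4k^4)$. So each end is incident with $\Omega(a/k^6)$ of the arcs counted by $x_D$.

There are only $O(k^6x_D/a)$ vertices with this property. Since $x_D<\gamma a^2$, the number of choices for $e$ is
\[
O(k^{12}x_D^2/a^2)=O(k^{12}\gamma x_D)=O(x_D/k^2).
\]
Each arc of $F$ is counted by $x_D$ for $O(\log k)$ intervals $D$, so the total is $O(|F|/k)$. \qed\\

We now close the active arcs into triangles. An end of an active arc may have as many backward arcs as forward ones, and then nearly all of its forward
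arcs must be used. So we assign the arcs at that end first, in an almost injective way, and leave the closing arc to chance.

\vskip 2mm
{\bf Proof of Theorem \ref{thm:minmax}.} Each vertex $v$ draws a number $\lambda_v$ independently and uniformly from $[1/(8k),1/(4k)]$. (The construction depends only on
which of polynomially many subintervals contains $\lambda_v$.)

Let $e$ be an active arc of length $\ell$. Name its ends $u$ and $v$ so that $u$ is not $\ell$-rich, and call $v$ the {\em owner} of $e$. The owner may be either the left or the right
end. Consider the $\ell$ vertices from $v$ to $u$, excluding $v$ and including $u$. Suppose $i$ of them are joined to $v$ by backward arcs. Moving $v$ past these $\ell$
vertices does not reduce the cost, so $i\le\ell-i$. List the other $\ell-i$ vertices in order of increasing distance from $v$, and set
\[
X(e):=(1-1/k)\,i+\lambda_v\ell .
\]
Using $\ell\ge16k$ and $\ell-i\ge\max\{i,\ell/2\}$, we obtain
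\[
\frac{\ell}{16k}\le\lfloor X(e)\rfloor\le(1-1/k)(\ell-i)+\frac{\ell}{4k}\le(\ell-i)-\frac{\ell}{4k}.
\]
Let $w$ be the $\lfloor X(e)\rfloor$-th vertex of the list. We call $w$ the {\em apex} of $e$, and call $\{v,w\}$ and $\{w,u\}$ the {\em sides} of $e$. By the above inequalities,
and because $X(e)$ is uniform on an interval of length $\ell/(8k)$, we have the following.

\vskip 1mm
(1) The apex lies strictly between $u$ and $v$, the arc between $v$ and $w$ is forward, and both sides have length between $\ell/(16k)$ and $\ell$. Any given vertex is the apex
of $e$ with probability at most $8k/\ell$.
\vskip 1mm

We {\em reject} $e$ if at least one of the following events occurs:

\vskip 1mm
(a) the fractional part of $X(e)$ is at least $1-1/k$;

\vskip 1mm
(b) $w$ is $\ell$-rich, or lies in the same block as $u$ or $v$, or is joined to $u$ by a backward arc;

\vskip 1mm
(c) $e$ has a side in common with an active arc whose owner is not $v$.

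\vskip 1mm
\noindent If $e$ is not rejected, then both sides carry forward arcs, so $u$, $v$ and $w$ span a triangle. Let $\cal Q$ be the family of these triangles.
Property (ii) holds by (b) and Lemma \ref{lem:sparse}(ii). Each triangle has exactly one backward arc, which is in $B$, so $|{\cal Q}|\le|B|$.

\vskip 1mm
(2) The triangles in $\cal Q$ are arc-disjoint.
\vskip 1mm

By (c), we need only consider two unrejected arcs $e$ and $e'$ with the same owner $v$. If they lie in opposite directions from $v$, their triangles share only $v$. So let them lie
in the same direction, with other ends $u,u'$ and apexes $w,w'$, and let $e$ be the longer one. Then $X(e)\ge X(e')+1-1/k$. As (a) does not occur for $e$, we get
$\lfloor X(e)\rfloor>\lfloor X(e')\rfloor$, and hence $w\ne w'$. Now $u$ and $u'$ are distinct and joined to $v$ by backward arcs, while $w$ and $w'$ are distinct and joined to $v$ by
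forward arcs. So again the triangles share only $v$.

\vskip 1mm
(3) Each active arc $e$ is rejected with probability $O(1/k)$.
\vskip 1mm

Since $X(e)$ is uniform on an interval of length at least $1$, event (a) has probability at most $2/k$. By Lemma \ref{lem:sparse}, and because $u$ is not $\ell$-rich, event (b) occurs
for only $O(\ell/k^4)$ choices of $w$. By (1), it has probability $O(1/k^3)$.

Now fix $\lambda_v$ so that (b) does not occur. Suppose an active arc $e'$, whose owner is not $v$, has a side in common with $e$. By (1), its length is between $\ell/(16k)$ and
$16k\ell$. Moreover, both its apex and one of its ends are in $\{u,v,w\}$. Call an active arc not owned by $v$ a {\em rival} if its length is in this range and it has an end in
$\{u,v,w\}$.

As neither $u$ nor $w$ is $\ell$-rich, fewer than $2\ell/k^4$ rivals have an end in $\{u,w\}$. If some rival has an end at $v$, let $\ell'$ be the largest length of such a rival. Since $v$ is not
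its owner, $v$ is not $\ell'$-rich. So there are fewer than $\ell'/k^4\le16\ell/k^3$ rivals at $v$. Hence there are $O(\ell/k^3)$ rivals altogether.

The apex of each rival is independent of $\lambda_v$. By (1), it lies in $\{u,v,w\}$ with probability at most $3\cdot8k\cdot16k/\ell=O(k^2/\ell)$. Thus (c) has conditional probability
$O(1/k)$, and (3) is proved.

\vskip 1mm
Property (iii) follows from (3) and Lemma \ref{lem:active}. \qed\\

Theorem \ref{thm:minmax} is special to tournaments. Direct all arcs from one $t$-element class to another, and then reverse a perfect matching. The resulting bipartite tournament has
$\tau=t-1$ and $\nu=\lfloor t/2\rfloor$, although it has only $t$ backward arcs in the natural ranking. This is why Section 3 compares with an optimal ranking rather than with a packing.

\section{Approximation Schemes}

The two schemes now follow quickly.

\vskip 2mm
{\bf Proof of Theorem \ref{thm:main}.} We may assume that $\varepsilon\le1$.

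(i) Start with any ranking, and apply the algorithm of Section 3 as long as it finds a ranking of smaller cost. Costs are integers between $0$ and $n^2$, so there are at most $n^2$
improvements. By Theorem \ref{thm:improve}, the last ranking has at most $(1+\varepsilon)\tau(T)$ backward arcs.

(ii) Use (i) to find a ranking of cost at most $2\tau(T)$, and move single vertices until it is locally optimal. By Lemma \ref{lem:six}, its set $F$ of backward arcs satisfies
$|F|\le12\nu(T)$. Apply Theorem \ref{thm:minmax} with a constant $k$ to be fixed below. By Markov's inequality, $|B|-|{\cal Q}|=O(|F|/k)$ with probability at least $3/4$.

On each $T[V_i]$ with $|V_i|\ge2$, run the algorithm of Theorem \ref{thm:NY} with $\zeta=k^{-14k-1}$. Repeat it $\lceil\log(4n)\rceil$ times and keep the largest packing. With probability
at least $3/4$, each of these packings has size at least $\nu(T[V_i])-\zeta|V_i|^2$. By Theorem \ref{thm:minmax}(i), the errors then add up to at most $|F|/k$.

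By Theorem \ref{thm:minmax}(ii), these packings together with $\cal Q$ form a cycle packing of $T$. With probability at least $1/2$, its size is at least
\[
|B|+\sum_i\nu(T[V_i])-O(|F|/k)\ \ge\ \nu(T)-O(\nu(T)/k),
\]
where the inequality comes from Lemma \ref{lem:cut}. Taking $k$ to be a sufficiently large multiple of $\lceil1/\varepsilon\rceil$ completes the proof. \qed\\

The examination problem mentioned in the introduction is also known as {\em chain editing}. Given a $0$-$1$ matrix, it asks for the fewest entries whose change makes the supports of the
rows nested.

\begin{corollary}
The chain editing problem on $0$-$1$ matrices admits a deterministic PTAS.
\end{corollary}

{\bf Proof.} Form a bipartite tournament $T$ on the rows and columns, directing an arc from row $i$ to column $j$ if entry $(i,j)$ is $1$, and the other way if it is $0$. The supports are
nested if and only if $T$ has no cycle of length four. This holds if and only if $T$ is acyclic, because a longer cycle has a chord and hence yields a shorter one.
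Changing an entry reverses an arc. Every set of arcs whose reversal makes $T$ acyclic is an FAS, and reversing the backward arcs of a ranking makes $T$ acyclic. So the optimum equals
$\tau(T)$, and the ranking found for Theorem \ref{thm:main}(i) gives the desired solution. \qed

\end{document}
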